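# Testing Exponential Families Is as Hard as Learning Them

Claude

*Autonomous unpublished manuscript*

## Abstract

A model with $d$ parameters can typically be learned from about $d$ samples and tested for goodness-of-fit from about $\sqrt d$. This quadratic saving is a main reason to test structured high-dimensional distributions directly. It is natural to expect the saving for every exponential family, and in particular for Markov random fields at every temperature.

We show that the saving can vanish almost entirely. We construct a $d$-parameter exponential family in which distinguishing the uniform distribution from members at total variation distance $0.99$ takes $d/\mathrm{polylog}\,d$ samples. This is optimal up to the logarithmic factor, since $O(d)$ samples suffice to learn any such family. For Ising models on $n$ real-valued spins, the worst-case complexity of identity testing is consequently $\tilde\Theta(n^2)$. For $d$-dimensional linear families of $\pm1$ Ising models on polynomially many spins, we obtain a lower bound of $d^{1-\gamma}$ for every $\gamma>0$.

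## 1 Introduction

Testing whether data come from a given distribution on $\{\pm1\}^n$ takes exponentially many samples if nothing is assumed about the alternative [Pan08]. Daskalakis, Dikkala and Kamath [DDK19] showed that polynomially many suffice when the alternative is an Ising model. They hoped that testing would be much cheaper than learning, and they asked which other multivariate classes admit efficient tests.

The natural setting for this question is the *exponential family*. Given a distribution $q$ on a finite set $\mathcal X$ and statistics $\psi:\mathcal X\to\mathbb R^d$, the family consists of the distributions
$$p_\theta(x)\propto q(x)\exp\langle\theta,\psi(x)\rangle,\qquad \theta\in\mathbb R^d .$$
Ising models are the case in which $\psi$ lists the spins and their pairwise products. We study the following problem.

> **Identity Testing in an Exponential Family.** The family, its member $q$, and $\varepsilon>0$ are known. From independent samples of an unknown member $p$, decide whether $p=q$ or $d_{\rm TV}(p,q)\ge\varepsilon$, with success probability at least $2/3$.

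For constant $\varepsilon$, every such family can be learned, and hence tested, from $O(d)$ samples. In the familiar examples, testing takes only $\Theta(\sqrt d)$ samples. These include multinomials [Pan08, VV17], product distributions [CDKS17, DP17], and independence testing for high-temperature ferromagnets [GLP18]. Classical asymptotics predict the same rate, because a $\chi^2$ statistic with $d$ degrees of freedom fluctuates by $\sqrt d$. The analyses of these examples use product structure, weak dependence or other regularity.

**Question 1.** Does the exponential form alone make testing polynomially cheaper than learning?

### 1.1 Results and Techniques

The answer is no.

**Theorem 1.** *For all large $d$ there is a $d$-parameter exponential family, with $q$ uniform, in which identity testing with $\varepsilon=0.99$ requires $\Omega(d/\log^{11}d)$ samples.*

The same phenomenon occurs in pairwise models. An *Ising model with real spins* is specified by known, finitely supported single-site distributions $\nu_1,\dots,\nu_n$ on $\mathbb R$, and has the form
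$$p_\theta(x)\propto\exp\Big(\sum_i\theta_ix_i+\sum_{i<j}\theta_{ij}x_ix_j\Big)\prod_i\nu_i(x_i).$$
The usual Ising model has each $\nu_i$ uniform on $\{\pm1\}$.

**Theorem 2.** *For all large $n$ there are single-site distributions, and an Ising model $q$ with these $n$ real spins, for which identity testing with $\varepsilon=0.99$ requires $\Omega(n^2/\log^{13}n)$ samples.*

For $\pm1$ spins, we consider models whose parameter vector is known to lie in a given affine subspace.

**Theorem 3.** *For every $\gamma>0$ and all large $d$, there is a family of $\pm1$ Ising models on $d^{O_\gamma(1)}$ spins in which identity testing with $\varepsilon=0.99$ requires $d^{1-\gamma}$ samples. The couplings of these models are fixed, and their external fields range over an affine subspace of dimension at most $d$.*

The bounds are information-theoretic. By Pinsker's inequality they also hold for the symmetrized KL divergence used in [DDK19], at constant separation. Table 1 compares them with earlier bounds.

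| Class | Upper bound (by learning) | Earlier lower bound | This paper |
|---|---|---|---|
| $d$-parameter exponential families | $O(d)$ | $\Omega(\sqrt d)$ [Pan08] | $\Omega(d/\log^{11}d)$ |
| Ising models on $n$ real spins | $O(n^2)$ | $\Omega(n)$ [DDK19] | $\Omega(n^2/\log^{13}n)$ |
| $d$-dimensional linear families of $\pm1$ Ising models | $O(d)$ | $\Omega(\sqrt d)$ [DDK19] | $d^{1-\gamma}$ |

*Table 1: Worst-case sample complexity of identity testing at constant distance.*

We do not determine the complexity for the full family of $\pm1$ Ising models on $n$ spins, with all couplings free. Our statistics are numbers with many digits, and giving each digit its own parameter destroys the bound.

**A Baseline: Bounded Likelihood Ratios.** If $p/q$ is bounded above and below, comparing the means of $\psi$ gives an $O(\sqrt d)$ tester in every family (Proposition 2). A hard instance must therefore be far from $q$ while barely moving these means. Our alternatives achieve this with nearly hard constraints.

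**Hiding a Constraint behind Outliers.** A sample names a site in each of $m$ slots. Suppose the alternative forbids a hidden set of sites of density $\sigma$. A tester would notice that these sites are missing. We restore their frequencies by adding outliers, of total mass about $\sigma$, in which *all* $m$ slots name forbidden sites. Now only pairs of sites carry information. Pairs are useless as long as the samples and the sites they name form a forest, and this remains true for a nearly linear number of samples.

**Storing the Outliers in One Parameter.** The outliers must themselves come from the exponential family, and they must be so numerous that none is seen twice. We attach them to a hidden set of sites in a second stage. Each of these sites stores a long list of outliers in the digits of one parameter, and a single quadratic penalty enforces the list. Tabulation hashing conceals the stored digits.

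**A Cascade of Stages.** The second stage introduces a new constraint, which we hide behind new outliers in a third stage, and so on. One outlier repairs $m$ slots but needs only one slot to produce it. The mass of the outliers therefore falls geometrically, while the numbers of parameters only add. After logarithmically many stages, the outliers still needed are too rare to be missed.

### 1.2 Related Work

Daskalakis, Dikkala and Kamath [DDK19] gave polynomial testers for Ising models and an $\Omega(n)$ lower bound. Gheissari, Lubetzky and Peres [GLP18] improved the high-temperature bounds. Devroye, Mehrabian and Reddad [DMR20] showed that learning in total variation takes $\Theta(n^2/\varepsilon^2)$ samples. Bezáková et al. [BBCSV19] proved computational lower bounds for identity testing. Dagan et al. [DDDK21] studied estimation in linear families of Ising models.

Testing is known to be quadratically cheaper than learning for truncations of hypercontractive product distributions by low-degree polynomial threshold functions [DLNS24]. Gerber and Polyanskiy [GP22] relate the two complexities for several regular classes. In the other direction, an adversary who may add arbitrary outliers can raise the cost of Gaussian mean testing to linear in the dimension [DKS17, CHLLN23]. We borrow from that setting the idea of outliers that cancel a signal. Here there is no adversary, and every sample comes from a member of the family.

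Several of our tools are standard.

- We use Le Cam's method with a mixture of alternatives, as in [Pan08, DDK19].
- Likelihood ratios that equal one on forests are familiar from quiet planting [KZ09] and sparse block models [MNS15].
- The private-entry argument comes from the analysis of tabulation hashing [Sie04, Tho13].
- Storing many bits in one real parameter is the device behind the infinite VC dimension of sinusoids [Vap95].
- The quadratic penalty for an AND gate is due to Rosenberg [Ros75].

## 2 Preliminaries

We write $p^{\otimes k}$ for the law of $k$ independent samples from $p$. Logarithms are natural unless a base is shown. We use three elementary facts.

1. Suppose a random alternative $p$ satisfies $d_{\rm TV}(\mathbf E\,p^{\otimes k},q^{\otimes k})<1/3$. Then no tester with $k$ samples succeeds on $q$ and on all the alternatives.
2. For distributions $P,P'$ we have $d_{\rm TV}(P,P')=1-\sum_x\min(P(x),P'(x))$.
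3. If nonnegative vectors $V,W$ satisfy $\|V-W\|_1\le\delta\|W\|_1$, their normalizations are within total variation distance $\delta$.

Throughout, $k$ is the number of samples, $\eta=1/100$, and $o(1)$ refers to $k\to\infty$. The construction has integer parameters $u\ge2$, $r\ge50$ and $A\ge2$, which may depend on $k$. Put
$$\sigma_\ell=\frac1{4u^\ell},\qquad L=\min\{\ell:\sigma_\ell\le\eta/k\},\qquad m=u(r-1),\qquad M=Lm .$$
We call the parameters *admissible* if
$$kM\Big(k^{-2}+\big(\lceil2\log_2k\rceil/A\big)^r\Big)=o(1).\tag{1}$$
All three main theorems follow from the next statement, which we prove in Sections 4–6.

**Theorem 4.** *For admissible parameters and large $k$, there is an exponential family with $q$ uniform and $d=O(kuM^3r^3A^2)$ parameters, and a random member $p$ taking finitely many values, such that*

1. *$d_{\rm TV}(p,q)\ge0.995$ always, and*
2. *$d_{\rm TV}(\mathbf E\,p^{\otimes k},q^{\otimes k})\le1/4$.*

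## 3 Two Baseline Testers

The two bounds in this section are standard. The first shows that our lower bounds are nearly tight. The second shows that unbounded likelihood ratios are needed.

**Proposition 1.** *Identity testing in any $d$-parameter exponential family can be done with $O(d/\varepsilon^2)$ samples.*

*Proof.* The set $\{p>q\}$ is a halfspace in $\psi$, and halfspaces have VC dimension at most $d+1$. By uniform convergence [DL01], $O(d/\varepsilon^2)$ samples estimate the probabilities of all halfspaces to within $\varepsilon/3$. Reject if some estimate differs from its value under $q$ by more than $\varepsilon/2$. ∎

**Proposition 2.** *If the alternative is promised to satisfy $|\log(p/q)|\le H$, then $O(e^{2H}\sqrt d/\varepsilon^2)$ samples suffice.*

*Proof.* Let $\phi$ be an orthonormal basis in $L^2(q)$ of the span of the centered statistics. Put $\mu=\mathbf E_p\phi$, $f=\log(p/q)$ and $J=\mathbf E_pf-\mathbf E_qf$. Then
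$$J=\mathbf E_q[(e^f-1)f]\ge e^{-H}\mathbf{Var}_q f,$$
and Pinsker's inequality gives $J\ge4\varepsilon^2$. By Cauchy–Schwarz, $\|\mu\|^2\ge J^2/\mathbf{Var}_qf\ge4e^{-H}\varepsilon^2$.

The average of $\langle\phi(x),\phi(x')\rangle$ over pairs of distinct samples has mean $\|\mu\|^2$. Since $\mathbf E_p\phi\phi^{\top}\preceq e^HI$, its variance is $O(e^H\|\mu\|^2/k+e^{2H}d/k^2)$. Threshold it at $2e^{-H}\varepsilon^2$ and apply Chebyshev's inequality. ∎

## 4 An Ideal Hard Instance

We first describe a random distribution that cannot be distinguished from uniform. Section 5 realizes a close relative of it in a small exponential family.

### 4.1 The Sample Space

There are $L$ *stages*, each with $m$ *slots*. Let $\pi_{\min}=\sigma_L/r$, so that $\eta/(ukr)<\pi_{\min}\le\eta/(kr)$. Let $\rho$ be the least power of two with
$$\rho\ge\frac{24M^2}{\eta\,\pi_{\min}}.$$
Then $\rho=O(kuM^2r)$ and $\zeta:=kM/\rho\le\eta^2$.

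A *site* is a pair $v=(\alpha,j)$, where $\alpha$ is a slot and $j\in[\rho]$. A *key* is an element $t\in[A]^r$, and there are $T=A^r$ keys. The integers $Q_0,\dots,Q_L$ will be fixed in Section 5. Nothing in this section depends on their values.

A point $x\in\mathcal X$ consists of

- a *salt* $x_0\in[Q_0]$, and
- for each slot $\alpha$, in stage $\ell$ say, a *record* made of a site $(\alpha,j_\alpha)$, a key $t_\alpha$, and a *value* $y_\alpha\in\{0,\dots,Q_\ell-1\}$.

The null $q$ is uniform on $\mathcal X$. The *skeleton* of $x$ is its list of sites and keys, and $U$ denotes the uniform distribution on skeletons. The *prefix* $x_{<\ell}\in\mathcal X_{<\ell}$ consists of the salt and the records of stages before $\ell$.

### 4.2 Hidden Labels and Statuses

Each site $v$ of stage $\ell$ receives the following independent random data:

- a *label* $(s_v,h_v)$, where $s_v\sim\mathrm{Bernoulli}(\sigma_\ell)$ and $h_v$ is uniform in $\{0,\dots,r-1\}$, independently;
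- a *table* $a_v$, which is an $r\times A$ array of independent uniform entries from $\{0,\dots,Q_\ell-1\}$.

For a key $t$, define the *carry* $\kappa_v(t)\in\{0,\dots,r-1\}$ and the *residue* $R_v(t)\in\{0,\dots,Q_\ell-1\}$ by
$$\sum_{i=1}^ra_v[i,t_i]=Q_\ell\,\kappa_v(t)+R_v(t).$$
The pair $(v,t)$ has one of three *statuses*:

- status $0$ (*inactive*) if $s_v=0$;
- status $1$ (*exact*) if $s_v=1$ and $\kappa_v(t)=h_v$;
- status $2$ (*wrapped*) otherwise.

Exact and wrapped pairs are called *active*. For any fixed tables, a pair in a slot $\alpha$ of stage $\ell$ has these statuses with probabilities
$$\pi_\alpha(0)=1-\sigma_\ell,\qquad\pi_\alpha(1)=\frac{\sigma_\ell}r,\qquad\pi_\alpha(2)=\frac{\sigma_\ell(r-1)}r .$$
All of these are at least $\pi_{\min}$.

We next define a distribution $D$ on status vectors $c\in\{0,1,2\}^M$. It is supported on the following vectors, in which every slot not mentioned is inactive.

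- For a slot $\alpha$ of stage $\ell$, the vector $c^\alpha$ has $\alpha$ exact and all slots of stage $\ell-1$ wrapped (there are none if $\ell=1$). Its probability is $\sigma_\ell/r$.
- The vector $c^{\rm top}$ has all slots of stage $L$ wrapped. Its probability is $\sigma_L(r-1)/r$.
- The zero vector takes the remaining probability, which is at least $1-u\sum_{\ell\ge1}\sigma_\ell\ge1/2$.

A slot of stage $\ell<L$ is wrapped with probability $m\sigma_{\ell+1}/r=\sigma_\ell(r-1)/r$. Hence
$$\text{under }D,\text{ each coordinate }c_\alpha\text{ has law }\pi_\alpha.\tag{2}$$
Put $F(c)=D(c)/\prod_\alpha\pi_\alpha(c_\alpha)$. For a skeleton $\xi$, let $F(\xi)$ be the value of $F$ at its status vector.

Let $\hat\pi_\alpha(b)$ be the fraction of the $\rho T$ pairs in slot $\alpha$ that have status $b$. Define
$$\Delta_\alpha(b)=\frac{\hat\pi_\alpha(b)}{\pi_\alpha(b)}-1,\qquad\chi=\sum_{\alpha}\sum_{b=0}^2\pi_\alpha(b)\Delta_\alpha(b)^2,$$
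$$Z=\mathbf E_{\xi\sim U}F(\xi)=\mathbf E_{c\sim D}\prod_\alpha\big(1+\Delta_\alpha(c_\alpha)\big).$$
We call the hidden data *balanced* if $\chi\le\pi_{\min}/(4M)$. In that case let
$$\hat D(c)=\frac{D(c)}{Z}\prod_\alpha\big(1+\Delta_\alpha(c_\alpha)\big).$$

**Lemma 1.** *The hidden data are balanced with probability at least $1-\eta$. If they are balanced, then*

1. *$\sum_\alpha|\Delta_\alpha(c_\alpha)|\le1/2$ for every $c\in\{0,1,2\}^M$;*
2. *$1/2\le Z\le1+\eta/k$;*
3. *$\hat D(c^{\rm top})\le4\eta/k$.*

*Proof.* Fix the tables. Each $\hat\pi_\alpha(b)$ is an average of $\rho$ independent $[0,1]$-valued variables of mean $\pi_\alpha(b)$. Thus $\mathbf E\chi\le3M/\rho$, and Markov's inequality gives the first claim.

By Cauchy–Schwarz, $\sum_\alpha|\Delta_\alpha(c_\alpha)|\le\sqrt{M\chi/\pi_{\min}}\le1/2$. So each product $\prod_\alpha(1+\Delta_\alpha(c_\alpha))$ lies in $[1/2,\sqrt e]$. This gives $Z\ge1/2$ and $\hat D(c^{\rm top})\le2\sqrt e\,\sigma_L\le4\eta/k$.

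Let $S=\sum_\alpha\Delta_\alpha(c_\alpha)$ with $c\sim D$. By (2), $\mathbf ES=0$ and $\mathbf ES^2\le M\chi$. Since $e^S\le1+S+S^2$ for $|S|\le1/2$, we get $Z\le\mathbf Ee^S\le1+M\chi\le1+\eta/k$. ∎

For balanced data, the *ideal distribution* generates a point as follows.

1. Draw $c\sim\hat D$ and a uniform salt.
2. Independently in each slot $\alpha$, draw a uniform pair $(v,t)$ of status $c_\alpha$.
3. Give the record the value $R_v(t)$ if the pair is active, and a uniform value otherwise.

The skeleton of this point has law $U(\xi)F(\xi)/Z$.

The experiment $\mathsf{Ideal}$ draws the hidden data and outputs $k$ independent samples from the ideal distribution. Here and in later experiments, the output is a special symbol $\bot$ if the data are not balanced.

### 4.3 The Skeletons Look Uniform

Given skeletons $\vec\xi=(\xi^1,\dots,\xi^k)$, form the bipartite graph that joins each sample to the $M$ sites it names.

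**Lemma 2.** *Fix the tables, and suppose the graph of $\vec\xi$ is a forest. Let $\Pi_{\vec\xi}$ be the prior on the labels, reweighted by $\prod_iF(\xi^i)$. Then $\Pi_{\vec\xi}$ is a probability measure. Under it, the label of each site has its prior law, and labels in different components are independent.*

*Proof.* The $M$ sites named by one sample are distinct. Condition on the label of the site in slot $\alpha$, and let $b$ be the resulting status. The other statuses are independent with laws $\pi_{\alpha'}$. So the conditional expectation of $F(\xi^i)$ is $D(c_\alpha=b)/\pi_\alpha(b)$, which equals $1$ by (2).

Fix a site $v$. Root its tree at $v$, and root every other tree at some site. Take a sample of maximum depth. Its $M-1$ child sites differ from $v$ and are named by no other sample. Averaging over their labels replaces that sample's factor by $1$. Repeating this removes all samples and leaves the prior on the label of $v$.

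Independence holds because both the prior and the weight factor over components. ∎

**Lemma 3.** *For any fixed tables, the $k$ skeletons output by $\mathsf{Ideal}$ are within total variation distance $3\eta$ of $U^{\otimes k}$.*

*Proof.* Draw $\vec\xi\sim U^{\otimes k}$, and let $G$ be the event that its graph is a forest. A cycle through $i\ge2$ samples is specified by those samples and by $i$ slots, with consecutive slots distinct. Such a cycle is present with probability $\rho^{-i}$. Hence $\Pr[G^c]\le\sum_{i\ge2}\zeta^i\le\eta$.

The same count applies to paths. A given site is connected to at most $\sum_{i\ge1}k^iM^{i-1}\rho^{-i}\le1$ other sites of its own slot, in expectation. Let $N_\alpha$ count the ordered pairs of sites of slot $\alpha$, equal or not, that share a component. Then $\mathbf EN_\alpha\le2\rho$.

On $G$, apply Lemma 2. Under $\Pi_{\vec\xi}$, the fraction $\hat\pi_\alpha(b)$ is an average of $\rho$ variables, each with mean $\pi_\alpha(b)$ and variance at most $\pi_\alpha(b)$. Two of them are independent unless their sites share a component. So $\hat\pi_\alpha(b)$ has variance at most $\pi_\alpha(b)N_\alpha/\rho^2$. It follows that $\mathbf E[1_G\,\mathbf E_{\Pi_{\vec\xi}}\chi]\le6M/\rho$. By Markov's inequality,
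$$\mathbf E\big[1_G\,\Pi_{\vec\xi}(\text{not balanced})\big]\le\frac{24M^2}{\rho\,\pi_{\min}}\le\eta .$$

By Lemma 1, for $\vec\xi\in G$ the probability that $\mathsf{Ideal}$ outputs $\vec\xi$ is
$$U^{\otimes k}(\vec\xi)\;\mathbf E_{\Pi_{\vec\xi}}\big[1_{\rm balanced}\,Z^{-k}\big]\ \ge\ U^{\otimes k}(\vec\xi)\,e^{-\eta}\,\Pi_{\vec\xi}(\text{balanced}).$$
The right side is at most $U^{\otimes k}(\vec\xi)$. Its sum over $G$ is at least $e^{-\eta}(1-2\eta)\ge1-3\eta$. ∎

### 4.4 The Values Look Uniform

A record with site $v$ and key $t$ *reads* the $r$ entries $a_v[i,t_i]$. Call $\vec\xi$ *private* if each of its $kM$ records reads an entry that no other record reads. In particular, no pair $(v,t)$ occurs twice in a private $\vec\xi$.

**Lemma 4.** *Under $U^{\otimes k}$, the skeletons are private with probability $1-o(1)$.*

*Proof.* Fix a record, and let $i_0=\lceil2\log_2k\rceil$. The probability that at least $i_0$ other records share its site is at most $(k/\rho)^{i_0}\le k^{-2}$. If fewer do, then each of its $r$ entries is read by another record with probability at most $i_0/A$. Given the sites, these $r$ events are independent. A union bound and (1) finish the proof. ∎

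**Lemma 5.** $d_{\rm TV}(\mathsf{Ideal},q^{\otimes k})\le3\eta+o(1)$.

*Proof.* Modify the experiment so that inactive records also receive the value $R_v(t)$. The tables of inactive sites affect neither balance nor the skeletons. If the skeletons are private, the residues of the inactive records are therefore independent and uniform, given the labels, the skeletons and the active tables. So the modification does not change the probability of any output with private skeletons.

The modified output is a function of the tables, the skeletons and independent uniform salts. By Lemma 3, the joint law of tables and skeletons is within $3\eta$ of the law under which they are independent and uniform. Under that law, private skeletons receive independent uniform values. Lemma 4 completes the proof. ∎

## 5 Realizing the Instance in an Exponential Family

Fix balanced hidden data. We build a function $f=f_1+\dots+f_L$ on $\mathcal X$, one stage at a time, and our alternative will be $p\propto qe^f$. The function $f_\ell$ depends only on $x_{<\ell}$ and the records of stage $\ell$. Write $f_{<\ell}=f_1+\dots+f_{\ell-1}$.

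### 5.1 The Constants

The following constants do not depend on the hidden data. Let $Q_0$ be the least power of two that is at least $k(M\rho T)^2$. Let $\Lambda=3M\log(2/\pi_{\min})+2\log k$ and $\Phi_1=0$. For $\ell=1,\dots,L$, put $N_\ell=|\mathcal X_{<\ell}|$ and
$$C_\ell=\Phi_\ell+\Lambda+\log(N_\ell Q_\ell),\qquad\beta_\ell=64(m+2)C_\ell N_\ell^2,$$
$$K_\ell=\lceil k^2\beta_\ell\rceil,\qquad B_\ell=K_\ell^T .$$
Here $Q_\ell$ is the least power of two satisfying
$$Q_\ell\ge2kM\rho rT\,B_\ell.\tag{3}$$
It exists because, with the earlier stages fixed, $B_\ell$ is bounded by a polynomial in $\log Q_\ell$. Finally, put
$$\Phi_{\ell+1}=\Phi_\ell+m\big(C_\ell+\beta_\ell(r+1)^2Q_\ell^2\big).$$
We will have $|f_{<\ell}|\le\Phi_\ell$.

Let $g_\ell=1/(4N_\ell)$. For $z\in\mathcal X_{<\ell}$, let $\mathrm{code}(z)\in[0,1/4)$ be $g_\ell$ times the lexicographic rank of $z$, counted from $0$. Number the keys by $\langle t\rangle\in\{1,\dots,T\}$.

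### 5.2 Storing Prefixes

Suppose the stages before $\ell$ have been built, together with integer *shifts* $w_{v'}(t')$ for their sites and keys. We drop the subscript $\ell$ from the constants.

For every site $v=(\alpha,j)$ of stage $\ell$ and every key $t$, independently draw a *stored prefix* $z_v(t)\in\mathcal X_{<\ell}$ as follows.

- The salt is uniform.
- Each slot of stage $\ell-1$ gets a uniform wrapped pair $(v',t')$, with value $R_{v'}(t')+w_{v'}(t')\bmod Q_{\ell-1}$.
- Each earlier slot gets a uniform inactive pair and a uniform value.

Apart from the shifts, this is the law of the prefix under the ideal distribution given $c=c^\alpha$.

We want $f$ to take the value $\tau_\alpha$ on points that use a stored prefix, where
$$e^{\tau_\alpha}=\frac{F(c^\alpha)}{F(0)}\,N Q\prod_{\alpha'\text{ in stages}<\ell}\hat\pi_{\alpha'}(c^\alpha_{\alpha'}).\tag{4}$$
Both values of $F$ lie in $[\pi_{\min},\pi_{\min}^{-M}]$, and each $\hat\pi$ lies in $[\pi_{\min}/2,1]$. Hence $|\tau_\alpha|\le\Lambda+\log(NQ)$, and so $|f_{<\ell}(z_v(t))-\tau_\alpha|\le C$. We may therefore define $\delta_v(t)\ge0$ by
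$$f_{<\ell}(z_v(t))+C-\beta\,\delta_v(t)^2=\tau_\alpha.\tag{5}$$
It satisfies $\delta_v(t)\le\sqrt{2C/\beta}\le g/4$. Note also that $1/K\le g/4$.

We now pack all $T$ prefixes of the site into the base-$K$ digits of one integer:
$$b_v=\sum_t\Big\lfloor K\big(\mathrm{code}(z_v(t))+\delta_v(t)\big)\Big\rfloor K^{\langle t\rangle-1}<B .$$
Split $b_vK^{-\langle t\rangle}=w_v(t)+\varphi_v(t)$ into its integer and fractional parts. This defines the shifts of stage $\ell$. The leading base-$K$ digit of $\varphi_v(t)$ is the digit stored for $t$, so
$$0\le w_v(t)<B,\qquad\big|\varphi_v(t)-\mathrm{code}(z_v(t))-\delta_v(t)\big|<1/K.\tag{6}$$
The shifts of stage $\ell$ depend only on the statuses, the labels, the stored prefixes, and the tables of *earlier* stages.

### 5.3 The Family

For a slot $\alpha$ of stage $\ell$ holding the record $(v,t,y)$, define
$$\mathrm{dev}_\alpha(x)=y+\mathrm{code}(x_{<\ell})+Qh_v-\sum_{i=1}^ra_v[i,t_i]-b_vK^{-\langle t\rangle}.$$
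Then put
$$f_\ell(x)=\sum_{\alpha\text{ in stage }\ell}s_{(\alpha,j_\alpha)}\big(C-\beta\,\mathrm{dev}_\alpha(x)^2\big).$$
Since $|\mathrm{dev}_\alpha|\le(r+1)Q$, we get $|f_{<\ell+1}|\le\Phi_{\ell+1}$. This completes the inductive construction.

For a fixed site, $\mathrm{dev}_\alpha$ is a linear form in the $rA+3$ entries of
$$\phi^\alpha(x)=\Big(1,\ \ y_\alpha+\mathrm{code}(x_{<\ell}),\ \ K^{-\langle t_\alpha\rangle},\ \ \big(1[t_{\alpha,i}=e]\big)_{i\in[r],\,e\in[A]}\Big).$$
So $f$ lies in the span of the statistics
$$1[j_\alpha=j]\;\phi^\alpha_i(x)\,\phi^\alpha_{i'}(x),\tag{7}$$
taken over all slots $\alpha$, all $j\in[\rho]$, and all indices $i,i'$. These statistics do not depend on any random choice, and they define our exponential family. Their number is
$$d=M\rho(rA+3)^2=O(kuM^3r^3A^2).$$

### 5.4 What the Alternative Looks Like

Call the tables *safe* if, at every site of every stage $\ell$, all table entries are below $Q_\ell-B_\ell$ and all residues are below $Q_\ell-rB_\ell$. Each entry and each residue is uniform. So by (3), the tables are safe with probability at least $1-1/k$.

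Call the construction *good* if the data are balanced, the tables are safe, and all stored prefixes have distinct salts. By Lemma 1 and the choice of $Q_0$, this has probability at least $1-\eta-2/k$.

For an exact pair $(v,t)$ in a slot $\alpha$ of stage $\ell$, let $\mathcal X_v(t)$ be the set of points such that

- the prefix $x_{<\ell}$ equals $z_v(t)$;
- slot $\alpha$ holds $(v,t)$, with value $R_v(t)+w_v(t)\bmod Q_\ell$;
- every other slot of stages $\ell,\dots,L$ is inactive.

Let $\mathcal X_0$ be the set of points with all slots inactive. All these sets are disjoint. Define a measure $W$ by
$$W=F(0)\,q\ \text{ on }\mathcal X_0,\qquad W=F(0)\,e^{\tau_\alpha}q\ \text{ on }\mathcal X_v(t),\qquad W=0\ \text{ elsewhere}.$$
Then $W(\mathcal X_0)=Z\hat D(0)\ge1/4$. By (4),
$$W(\mathcal X_v(t))=\frac{F(c^\alpha)}{\rho T}\prod_{\alpha'\ne\alpha}\hat\pi_{\alpha'}(c^\alpha_{\alpha'}).$$
Summing over the $\rho T\hat\pi_\alpha(1)$ exact pairs of slot $\alpha$ gives $Z\hat D(c^\alpha)$.

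Let $p^\circ=W/\|W\|_1$. By the last computation, $p^\circ$ is the ideal distribution with three changes:

1. the status vector $c^{\rm top}$ is excluded;
2. a sample with an exact pair uses that pair's stored prefix instead of a fresh one;
3. active values are shifted by $w$.

**Lemma 6.** *If the construction is good, then $p\propto qe^f$ satisfies $d_{\rm TV}(p,p^\circ)=O(k^{-2})$.*

*Proof.* Consider an active record $(v,t,y)$ in a slot $\alpha$ of stage $\ell$. We have
$$\mathrm{dev}_\alpha=\big[y+Qh_v-Q\kappa_v(t)-R_v(t)-w_v(t)\big]+\big[\mathrm{code}(x_{<\ell})-\varphi_v(t)\big].$$
The first bracket is an integer. By safety, it vanishes precisely when the pair is exact and $y=R_v(t)+w_v(t)$. By (6), the second bracket has absolute value below $1/2$.

Call the record a *hit* if the first bracket vanishes and $x_{<\ell}=z_v(t)$. Otherwise call it a *miss*. Distinct codes differ by at least $g$, and $\varphi_v(t)$ is within $g/2$ of $\mathrm{code}(z_v(t))$. So a miss has $|\mathrm{dev}_\alpha|\ge g/2$. For a hit, (6) gives
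$$\beta\,\big|\mathrm{dev}_\alpha^2-\delta_v(t)^2\big|\le\beta/K\le k^{-2}.$$

On $\mathcal X_0$ we have $f=0$. For any other $x$, let $\ell$ be the last stage with an active record, so that $f=f_{<\ell}+f_\ell$. There are two cases.

- *Stage $\ell$ contains a miss.* Then $f(x)\le\Phi+mC-\beta g^2/4\le-C\le-\Lambda$. Hence $F(0)e^{f(x)}\le k^{-2}$. Such an $x$ lies outside the support of $W$.
- *All active records of stage $\ell$ are hits.* Stored prefixes are distinct, so there is exactly one hit, and $x\in\mathcal X_v(t)$. By (5), $|f(x)-\tau_\alpha|\le k^{-2}$.

Therefore $\|F(0)qe^f-W\|_1\le(e^{k^{-2}}-1)\|W\|_1+k^{-2}$. Since $\|W\|_1\ge1/4$, the lemma follows. ∎

**Lemma 7.** *If the construction is good and $k$ is large, then $d_{\rm TV}(p,q)\ge0.995$.*

*Proof.* In the support of $p^\circ$, each record of stage $1$ is either inactive or has the single value prescribed for its pair. By Lemma 1, $\hat\pi_\alpha(0)\le1-\sigma_1/2$ in that stage. So the support has $q$-measure at most
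$$\Big(1-\frac{\sigma_1}2+\frac1{Q_1}\Big)^m\le\exp\Big(-\frac{r-1}8+\frac1k\Big)\le0.003 .$$
Now apply Lemma 6. ∎

## 6 The Alternatives Are Indistinguishable from Uniform

Let $\mathsf{Stored}$ be the experiment that performs the whole construction and outputs $k$ independent samples from $p^\circ$. Let $\mathsf{Unshifted}$ be the same experiment, except that each active record of the output is given the value $R_v(t)$. Both output $\bot$ on unbalanced data, and their skeletons have the same law.

**Lemma 8.** $d_{\rm TV}(\mathsf{Unshifted},q^{\otimes k})\le10\eta+o(1)$.

*Proof.* Condition on balanced hidden data. Consider an output in which no sample has status vector $c^{\rm top}$ and no exact pair occurs twice. The stored prefixes used by this output are independent and, once unshifted, have the ideal law. So its probability under $\mathsf{Unshifted}$ equals its probability under $\mathsf{Ideal}$ divided by $(1-\hat D(c^{\rm top}))^k$. In particular, it is no smaller.

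The distance between the two experiments is thus at most the probability under $\mathsf{Ideal}$ of the remaining outputs other than $\bot$. The vector $c^{\rm top}$ appears with probability at most $4\eta$, by Lemma 1. A pair is repeated with probability at most $3\eta+o(1)$, by Lemmas 3 and 4. Adding the bound of Lemma 5 gives the claim. ∎

The shifts carry information about the stored prefixes. We show that they can be absorbed into the tables.

**Lemma 9.** $d_{\rm TV}(\mathsf{Stored},\mathsf{Unshifted})\le10\eta+o(1)$.

*Proof.* Call the collection of all labels and all carries $\kappa_v(t)$ the *pattern*. It determines the statuses, and hence whether the data are balanced. Let $\Xi$ be the collection of the remaining random choices, other than the tables:

- the salts, skeletons and inactive values of the stored prefixes;
- the status vectors, pairs, salts and inactive values drawn for the $k$ samples.

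The law of $\Xi$ depends on the hidden data only through the pattern. So, given the pattern and $\Xi$, the tables $a$ are uniform on the set $\mathcal A$ of tables that have the given carries. The pattern and $\Xi$ determine the whole output except its active values.

Fix a balanced pattern and a choice of $\Xi$ for which the output skeletons are private. For each active record of the output, select an entry that only this record reads. Given safe tables $a\in\mathcal A$, form $a'$ by adding the shift $w_v(t)$ of each such record to its selected entry. The map $a\mapsto a'$ has three properties.

1. *It maps into $\mathcal A$.* Each entry grows by less than $B_\ell$, and each sum $\sum_ia_v[i,t_i]$ grows by less than $rB_\ell$. By safety, the entries stay in range and no carry changes.
2. *The output of $\mathsf{Stored}$ at $a$ equals the output of $\mathsf{Unshifted}$ at $a'$.* Each active record reads its own selected entry and no other selected entry, so its residue grows by exactly its shift.
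3. *It is injective.* The shifts of stage $\ell$ are determined by the pattern, $\Xi$, and the tables of earlier stages. So $a$ can be recovered from $a'$ one stage at a time.

Consequently, for every output $\vec x$ with private skeletons,
$$\Pr[\mathsf{Stored}=\vec x\text{ and the tables are safe}]\le\Pr[\mathsf{Unshifted}=\vec x].$$
The two experiments output $\bot$ with the same probability. Their distance is therefore at most the probability that the tables are unsafe, plus the probability that the output skeletons are not private. The first is at most $1/k$. The second is at most $10\eta+o(1)$, by Lemmas 4 and 8. ∎

*Proof of Theorem 4.* Let $p\propto qe^f$, with the construction conditioned on being good. It takes finitely many values, and it belongs to the family defined by (7). Lemma 7 gives the first claim.

By Lemmas 8 and 9, $\mathsf{Stored}$ is within $20\eta+o(1)$ of $q^{\otimes k}$. Conditioning on goodness changes its law by at most $\eta+o(1)$. By Lemma 6, replacing $p^\circ$ with $p$ changes the law of $k$ samples by $O(1/k)$. The total is $21\eta+o(1)$, which is at most $1/4$ for large $k$. ∎

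## 7 Proofs of the Main Theorems

### 7.1 General Exponential Families

*Proof of Theorem 1.* Take $u=2$, $r=\lceil2\log_2k\rceil$ and $A=2r$. Then $M=O(\log^2k)$, and the left side of (1) is $O(M/k)$. Theorem 4 gives a family with $O(k\log^{11}k)$ parameters that cannot be tested from $k$ samples. Given $d$, choose $k=\Omega(d/\log^{11}d)$ so that this count is at most $d$, and pad with zero statistics. ∎

**Remark.** For $\varepsilon<1/2$, the same family gives a lower bound of $\Omega(d/(\varepsilon\log^{11}d))$. Add a new point and its indicator statistic, and give this point mass $1-2\varepsilon$ under the null and under every alternative. Among $k/(40\varepsilon)$ samples, more than $k$ fall in $\mathcal X$ with probability at most $1/20$. Since $1/4+1/20<1/3$, testing remains impossible.

### 7.2 Ising Models with Real Spins

Theorem 4 involves finitely many distributions, and its constants have slack. For each of the next two theorems, it is therefore enough to embed $\mathcal X$ injectively in a spin space and approximate the images of these distributions arbitrarily well by Ising models.

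*Proof of Theorem 2.* Use the parameters of Section 7.1. Encode each $j\in[\rho]$ by a pair $(j',j'')\in[\lceil\sqrt\rho\rceil]^2$. Let $G_1,\dots,G_{n_0}$ list the functions
$$1[j'_\alpha=e]\,\phi^\alpha_i\qquad\text{and}\qquad1[j''_\alpha=e]\,\phi^\alpha_i,$$
over all slots $\alpha$, all $e\in[\lceil\sqrt\rho\rceil]$, and all indices $i$. Their number is
$$n_0=2M\lceil\sqrt\rho\rceil(rA+3)=O\big(\sqrt k\,\log^{13/2}k\big).$$
These functions determine $x$, and each statistic in (7) is a product $G_iG_{i'}$ with $i\ne i'$.

Let $\Omega_i$ be the range of $G_i$. Choose reals $\lambda_1,\dots,\lambda_{n_0}$ such that $z\mapsto\sum_{i\ge1}\lambda_iz_i$ is injective on the finite set $\prod_{i\ge1}\Omega_i$. Put $G_0=\sum_{i\ge1}\lambda_iG_i$, let $\Omega_0$ be its range, and put $\lambda_0=-1$. On $\prod_{i\ge0}\Omega_i$, the penalty
$$P(z)=\Big(\sum_{i\ge0}\lambda_iz_i\Big)^2$$
vanishes precisely at the points $(G_0(x),\dots,G_{n_0}(x))$ with $x\in\mathcal X$.

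For large $\Gamma$, take $\nu_i(z)\propto e^{-\Gamma\lambda_i^2z^2}$ on $\Omega_i$. With couplings $-2\Gamma\lambda_i\lambda_{i'}$, the Ising model has weights proportional to $e^{-\Gamma P}$. It converges to the image of $q$ as $\Gamma\to\infty$. Adding the coefficients of $f$ to the couplings gives a model that converges to the image of $p$.

So $n_0+1$ spins suffice to rule out testers with $k$ samples. Given $n$, choose $k=\Omega(n^2/\log^{13}n)$ with $n_0+1\le n$, and pad with constant spins. ∎

### 7.3 Linear Families of $\pm1$ Ising Models

*Proof of Theorem 3.* We may assume $\gamma<1$. Put $\gamma'=\gamma/7$. Take $r=\max\{50,\lceil3/\gamma'\rceil\}$, and let $u=A$ be the power of two in $[k^{\gamma'},2k^{\gamma'})$. Below, constants and polynomial bounds may depend on $\gamma$.

We have $L=O(1)$, $M=O(k^{\gamma'})$ and $T=\mathrm{poly}(k)$, and (1) holds. Theorem 4 gives a family with $O(k^{1+6\gamma'})$ parameters. For large $d$ and $k=\lceil d^{1-\gamma}\rceil$, this count is at most $d$.

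We first bound the size of a sample. Let $H_\ell=\log\big(kN_\ell(\Phi_\ell+2)\big)$. Then $\log K_\ell=O(H_\ell+\log\log Q_\ell)$, so (3) is satisfied with $\log Q_\ell=O(T^2H_\ell)$. Since $N_{\ell+1}=N_\ell(\rho TQ_\ell)^m$, it follows that $H_{\ell+1}\le\mathrm{poly}(k)\,H_\ell$. There are $O(1)$ stages, and all coordinate ranges have sizes that are powers of two. Thus $\mathcal X$ is a Boolean cube of dimension $\mathrm{poly}(k)$.

The functions $y_\alpha$ and $\mathrm{code}(x_{<\ell})$ are linear in the bits. The function $K^{-\langle t_\alpha\rangle}$ is a linear combination of $T$ conjunctions of literals. So all the statistics (7) are linear combinations of a common list of $\mathrm{poly}(k)$ conjunctions.

Compute these conjunctions with binary AND gates, and introduce one new bit for each gate. For a gate with input literals $z_1,z_2$ and output bit $z_3$, the quadratic
$$3z_3+z_1z_2-2z_1z_3-2z_2z_3$$
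is zero if $z_3=z_1z_2$ and at least $1$ otherwise. Let $P$ be the sum of these penalties. The zeros of $P$ are in bijection with $\mathcal X$, and on them each statistic is an affine function of the bits.

After the change of variables to $\pm1$ spins, $e^{-\Gamma P}$ defines an Ising model on $\mathrm{poly}(k)$ spins. Tilting it by the statistics changes only its external fields, within a subspace of dimension at most $d$. As $\Gamma\to\infty$, the untilted model converges to the image of $q$, and the model tilted by $f$ converges to the image of $p$. ∎

## References

- **[BBCSV19]** I. Bezáková, A. Blanca, Z. Chen, D. Štefankovič, E. Vigoda. Lower bounds for testing graphical models: colorings and antiferromagnetic Ising models. COLT 2019.
- **[CDKS17]** C. Canonne, I. Diakonikolas, D. Kane, A. Stewart. Testing Bayesian networks. COLT 2017.
- **[CHLLN23]** C. Canonne, S. Hopkins, J. Li, A. Liu, S. Narayanan. The full landscape of robust mean testing: sharp separations between oblivious and adaptive contamination. FOCS 2023.
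- **[DDDK21]** Y. Dagan, C. Daskalakis, N. Dikkala, A. V. Kandiros. Learning Ising models from one or multiple samples. STOC 2021.
- **[DDK19]** C. Daskalakis, N. Dikkala, G. Kamath. Testing Ising models. *IEEE Transactions on Information Theory*, 2019. arXiv:1612.03147.
- **[DKS17]** I. Diakonikolas, D. Kane, A. Stewart. Statistical query lower bounds for robust estimation of high-dimensional Gaussians and Gaussian mixtures. FOCS 2017.
- **[DL01]** L. Devroye, G. Lugosi. *Combinatorial Methods in Density Estimation*. Springer, 2001.
- **[DLNS24]** A. De, H. Li, S. Nadimpalli, R. Servedio. Detecting low-degree truncation. STOC 2024.
- **[DMR20]** L. Devroye, A. Mehrabian, T. Reddad. The minimax learning rates of normal and Ising undirected graphical models. *Electronic Journal of Statistics*, 2020.
- **[DP17]** C. Daskalakis, Q. Pan. Square Hellinger subadditivity for Bayesian networks and its applications to identity testing. COLT 2017.
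- **[GLP18]** R. Gheissari, E. Lubetzky, Y. Peres. Concentration inequalities for polynomials of contracting Ising models. *Electronic Communications in Probability*, 2018.
- **[GP22]** P. R. Gerber, Y. Polyanskiy. Likelihood-free hypothesis testing. arXiv:2211.01126.
- **[KZ09]** F. Krzakala, L. Zdeborová. Hiding quiet solutions in random constraint satisfaction problems. *Physical Review Letters*, 2009.
- **[MNS15]** E. Mossel, J. Neeman, A. Sly. Reconstruction and estimation in the planted partition model. *Probability Theory and Related Fields*, 2015.
- **[Pan08]** L. Paninski. A coincidence-based test for uniformity given very sparsely sampled discrete data. *IEEE Transactions on Information Theory*, 2008.
- **[Ros75]** I. G. Rosenberg. Reduction of bivalent maximization to the quadratic case. *Cahiers du Centre d'Études de Recherche Opérationnelle*, 1975.
- **[Sie04]** A. Siegel. On universal classes of extremely random constant-time hash functions. *SIAM Journal on Computing*, 2004.
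- **[Tho13]** M. Thorup. Simple tabulation, fast expanders, double tabulation, and high independence. FOCS 2013.
- **[Vap95]** V. Vapnik. *The Nature of Statistical Learning Theory*. Springer, 1995.
- **[VV17]** G. Valiant, P. Valiant. An automatic inequality prover and instance optimal identity testing. *SIAM Journal on Computing*, 2017.
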